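\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\title[Fano indices beyond dimension three]
{Fano indices of canonical Fano varieties beyond dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Diff}{Diff}
\newcommand{\qQ}{\mathrm{q}_{\mathbb{Q}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

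\begin{document}

\begin{abstract}
Jiang and Liu established Wang's conjectural bound for the $\QQ$-Fano index in dimension $3$, first for isolated canonical singularities and then in general. We disprove the conjecture in every dimension $n\geq 7$. The bound also fails for terminal Fano $n$-folds if $n\geq 8$, and for $\QQ$-factorial Fano $n$-folds with isolated canonical singularities if $n\geq 20$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\mathbb C$, and our terminology for singularities is that of \cite{KM}.

Let $X$ be a normal projective variety with canonical singularities. It is \emph{Fano} if $-K_X$ is ample, and \emph{weak Fano} if $-K_X$ is nef and big. In either case the divisibility of $-K_X$ is measured by the \emph{$\QQ$-Fano index}
\[
\qQ(X)=\max\{q\in\ZZ\mid -K_X\sim_{\QQ}qA\text{ for some Weil divisor }A\}.
\]
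Terminal Fano $3$-folds have index at most $19$ \cite{Suz,Pro}. Jiang and Liu proved that $\qQ(X)\leq 61$ for $\QQ$-factorial weak Fano $3$-folds with isolated canonical singularities \cite[Theorem~1.3]{JL1}, and later that $\qQ(X)\leq 66$ for all canonical weak Fano $3$-folds \cite[Theorem~1.1]{JL2}. Neither number can be lowered (Example~\ref{ex.three}), so the natural question is what becomes of these theorems in higher dimensions. Both were motivated by the following prediction. Let $s_1=2$, $s_{n+1}=s_n^2-s_n+1$ be Sylvester's sequence, and put
\[
W_n=(s_n-1)(2s_n-3),
\]
so that $W_2=6$, $W_3=66$, and $W_4=3486$.

\begin{conj}[{\cite[Conjecture~3.7]{Wang}}]\label{conj.wang}
Every canonical Fano variety $X$ of dimension $n\geq 2$ satisfies $\qQ(X)\leq W_n$.
\end{conj}

Wang constructed a canonical weighted projective space of index $W_n$ for each $n$, and proved the case $n=2$. For terminal Fano $n$-folds with $n\geq 4$, Wang conjectured the smaller bound $\frac12(s_n-1)^2-1$ \cite[\S\,3]{Wang}. Recently Liu proved Conjecture~\ref{conj.wang} in all dimensions for weighted projective spaces, and hence for $\QQ$-factorial toric Fano varieties of Picard number $1$ \cite[Theorem~1.2, Corollary~1.3]{Liu}.

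\begin{ex}\label{ex.three}
\begin{enumerate}
\item The canonical Fano $3$-fold $\PP(5,6,22,33)$ has index $66$, see \cite{Kas}.
\item The quasi-smooth hypersurface
\[
(x_0x_4+x_1^{11}+x_2^3+x_3^2=0)\subset\PP(5,6,22,33,61)
\]
has anti-canonical sheaf $\mathcal O(61)$. It has five singular points: the terminal points $\frac12(1,1,1)$, $\frac13(1,1,2)$, $\frac15(1,2,3)$, $\frac1{11}(5,6,6)$, and the Gorenstein canonical point $\frac1{61}(6,22,33)$. It realizes the first row of \cite[Table~1]{JL1}.
\end{enumerate}
\end{ex}

We show that Conjecture~\ref{conj.wang} is false, even under the hypotheses of \cite{JL1}.

\begin{thm}\label{thm.main}
In each of the following cases there is a $\QQ$-factorial Fano $n$-fold $X$ of Picard number $1$ with $\qQ(X)>W_n$:
\begin{enumerate}
\item $n\geq 7$, and $X$ has canonical cyclic quotient singularities;
\item $n\geq 8$, and $X$ has terminal singularities;
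\item $n\geq 20$, and $X$ has isolated canonical singularities.
\end{enumerate}
Moreover, one can achieve $\qQ(X)>W_n^{1.1}$ in \textup{(1)} and \textup{(2)} for all large $n$, and $\qQ(X)>W_n^{1.03}$ in \textup{(3)}.
\end{thm}

Thus the conjecture cannot be repaired by a constant factor, and its terminal version fails for $n\geq 8$. We do not settle Conjecture~\ref{conj.wang} in dimensions $4$, $5$, and $6$, and we have not optimized the threshold in (3).

The main idea is to start Sylvester's recursion from a K3 surface. In Wang's examples of dimension at least $4$, the three largest weights are $\frac12,\frac13,\frac17$ of the index, and the recursion $c\mapsto c(c+1)$ then continues from $c=42$. We spend these three dimensions on four variables and one equation
\[
w^2+z^3+y^{11}+x^{12}y+g(t_1,\dots,t_m)=0,
\]
whose first four terms define a K3 surface of degree $66$ in $\PP(5,6,22,33)$. The recursion can then continue from $c=66$. The price is that the index is only $\frac1{66}$ of the degree of the equation. This price is paid once, whereas the gain $\frac{66}{42}$ is roughly squared with each new dimension (see \S\,\ref{sec.examples}). The use of Sylvester-type weights ending in two consecutive integers is taken from Esser--Totaro--Wang \cite[Remark~3.8]{ETW} and Wang \cite{Wang}. To make the singularities isolated, we perturb the K3 equation (see \S\,\ref{sec.isolated}) and choose the weights by a sieve (see \S\,\ref{sec.weights}).

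\section{Preliminaries}

\subsection{Sylvester's recursion}\label{sub.syl}

Given a positive integer $c$, put $c_0=c$ and $c_{i+1}=c_i(c_i+1)$. The numbers $c,c_0+1,c_1+1,\dots$ are pairwise coprime, and induction gives
\begin{equation}\label{eq.syl}
c_i=c\prod_{j<i}(c_j+1),\qquad \sum_{j<i}\frac1{c_j+1}=\frac1c-\frac1{c_i},\qquad c_i\geq c^{2^i}.
\end{equation}
Since $s_{n+1}\leq s_n^2$ and $s_5=1807$, we also have
\begin{equation}\label{eq.W}
W_n<2s_n^2\leq 2\cdot 1807^{2^{n-4}}<2\cdot 43^{2^{n-3}}\qquad(n\geq 5).
\end{equation}

\subsection{Singularities of weighted hypersurfaces}\label{sub.sing}

Let $\PP=\PP(a_1,\dots,a_N)$, with $N\geq 4$, be \emph{well-formed}, that is, any $N-1$ of the weights have no common factor. Write $a=(a_1,\dots,a_N)$, let $e_1,\dots,e_N$ be the standard basis of $\ZZ^N$, and set
\[
V=\{v\in\ZZ^N+\RR a\mid \min_i v_i=0\}.
\]
For $v\in\RR^N$ and a Laurent monomial $M$, let $v(M)$ be the scalar product of $v$ with the exponent vector of $M$. We will use two obvious facts: the only multiple of $a$ in $V$ is $0$, and
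\begin{equation}\label{eq.int}
v(M)\in\ZZ\quad\text{whenever $v\in V$ and $\deg M=0$.}
\end{equation}

Let $\cM$ be a set of monomials of degree $d$ with no common factor, and let $X\subset\PP$ be defined by a general linear combination of them. Put
\[
\lambda(v)=\sum_{i=1}^Nv_i-\min_{M\in\cM}v(M).
\]
The next lemma is a global form of the usual Newton polyhedron criterion, cf.\ \cite[\S\,4]{Reid}.

\begin{lem}\label{lem.newton}
Assume that $\lambda(v)\geq 1$ for all $v\in V\setminus\{0\}$. Then $X$ is a normal variety with canonical singularities, $\PP$ is smooth at every codimension $1$ point of $X$, and
\[
-K_X\sim\Big(\sum_i a_i-d\Big)A,
\]
where $A$ is the ample Weil divisor class induced by $\mathcal O_\PP(1)$. If $\lambda(v)>1$ for all $v\in V\setminus\{0,e_1,\dots,e_N\}$, then $X$ is terminal.
\end{lem}

\begin{proof}
The fan of $\PP$ lives in the lattice $\ZZ^N/\ZZ a$, and the images of the $e_i$ are the primitive generators of its rays. Each lattice point has exactly one representative $v\in V$ modulo $\RR a$. If the lattice point is primitive, the corresponding toric divisor $E_v$ has log discrepancy $\sum v_i$ over $\PP$, and it appears with multiplicity $v(M)$ in the pullback of the divisor $(M=0)$.

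Take a toric resolution $\pi\colon\widetilde\PP\to\PP$ such that $\min_{M\in\cM}v(M)$ is linear on each cone. The movable part of the pullback of our linear system is then free. By Bertini's theorem, the strict transform $\widetilde X$ is smooth and has simple normal crossings with the toric boundary. We have
\[
K_{\widetilde\PP}+\widetilde X=\pi^*(K_\PP+X)+E,\qquad E=\sum(\lambda(v)-1)E_v\geq 0,
\]
where the sum runs over the exceptional divisors. So $(\PP,X)$ is plt, and $X$ is normal by \cite[Proposition~5.51]{KM}. It is connected because it is ample.

By adjunction, $(K_\PP+X)|_X=K_X+\Diff$, where $\Diff$ is effective and its support consists of the prime divisors of $X$ along which $\PP$ is singular \cite[Proposition~16.6]{FA}. On the other hand, $\Diff=-\pi_*(E|_{\widetilde X})\leq0$. Hence $\Diff=0$ and $K_{\widetilde X}=\pi^*K_X+E|_{\widetilde X}$, which proves the first assertion.

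As $\PP$ is $\QQ$-factorial, the exceptional locus of $\pi$ is the union of the exceptional divisors $E_v$. Under the stronger assumption it is the support of $E$. Then every exceptional divisor of $\widetilde X\to X$ has positive discrepancy, so $X$ is terminal.
\end{proof}

\subsection{Fano index}

\begin{lem}\label{lem.index}
In the situation of Lemma~\ref{lem.newton}, assume that $q=\sum a_i-d>0$ and that the singular locus of the affine cone over $X$ has codimension at least $4$ in the cone. Then $\Cl(X)=\ZZ A$. In particular, $X$ is a $\QQ$-factorial Fano variety of Picard number $1$ with $\qQ(X)=q$.
\end{lem}

\begin{proof}
A complete intersection local ring which is factorial in codimension at most $3$ is factorial \cite[Expos\'e~XI, Corollaire~3.14]{SGA2}. This applies to the vertex of the cone. A positively graded normal $\mathbb C$-algebra has the same class group as its local ring at the vertex \cite[Corollary~10.3]{Fos}, so the coordinate ring of the cone is factorial. By Lemma~\ref{lem.newton}, the punctured cone is a $\mathbb G_m$-torsor over the complement of a closed subset of codimension at least $2$ in $X$. Therefore every prime divisor of $X$ is the divisor of a homogeneous element $f$, and is linearly equivalent to $(\deg f)A$.
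\end{proof}

\section{Canonical and terminal hypersurfaces of large index}\label{sec.examples}

Keep the notation of \S\,\ref{sub.sing}. In all our examples the coordinates are divided into two groups. The second group is $t_1,\dots,t_m$, and we write $T=t_1\cdots t_m$. The product of the coordinates in the first group is denoted by $B$, and it has degree $d$. Thus $\sum a_i-d=\deg T$.

\begin{lem}\label{lem.dich}
Assume that $B^{12}=M_1^6M_2^4M_3M_4$ for some $M_1,\dots,M_4\in\cM$. Then each $v\in V$ satisfies one of the following:
\begin{enumerate}
\item $\lambda(v)\geq v(T)+1$;
\item $\lambda(v)=v(T)$, and $v(M)\geq v(B)$ for all $M\in\cM$, with equality for $M_1,\dots,M_4$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\lambda(v)=v(T)-\min_{M\in\cM}v(M/B)$, and each $v(M/B)$ is an integer by \eqref{eq.int}. If one of these integers is negative, then (1) holds. Otherwise the relation $6v(M_1/B)+4v(M_2/B)+v(M_3/B)+v(M_4/B)=0$ gives (2).
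\end{proof}

\begin{thm}\label{thm.can}
Let $n\geq 4$ and $m=n-2$. Take $c=66$ in \S\,\ref{sub.syl} and set
\[
k_j=c_{j-1}+1\quad(1\leq j\leq m-2),\qquad L=c_{n-4},\qquad d=L(2L-1),\qquad q=\frac d{66}.
\]
Then the hypersurface
\[
w^2+z^3+y^{11}+x^{12}y+\sum_{j=1}^{m-2}t_j^{k_j}+t_{m-1}^{2L-1}+t_{m-1}t_m^{2L}=0
\]
in $\PP(5q,6q,22q,33q,\frac d{k_1},\dots,\frac d{k_{m-2}},L,L-1)$, with coordinates $x,y,z,w,t_1,\dots,t_m$, is a $\QQ$-factorial Fano $n$-fold of Picard number $1$ with canonical cyclic quotient singularities. Its $\QQ$-Fano index is $q$.
\end{thm}

\begin{proof}
All monomials in the equation have degree $d$. Let $\cM$ be the set of these $n+2$ monomials. Their exponent vectors are linearly independent, so a general linear combination becomes the given equation after rescaling the coordinates. The monomial $B=xyzw$ has degree $d$, and by \eqref{eq.syl},
\[
\deg T=d\Big(\frac1{66}-\frac1L\Big)+2L-1=q.
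\]
A prime dividing all weights but one divides $q$, because any three of $5,6,22,33$ have no common factor. As $\deg T=q$, it then divides the weights of all the $t_j$, including $L$ and $L-1$. So the ambient space is well-formed.

Let $v\in V$ satisfy $\lambda(v)<1$; we show that $v=0$. Apply Lemma~\ref{lem.dich} to $w^2,z^3,y^{11},x^{12}y$. We are in case (2), so $v(T)<1$ and
\[
(v(x),v(y),v(z),v(w))=(5\eta,6\eta,22\eta,33\eta),\qquad\text{where }\eta=v(B)/66\geq0.
\]
The Laurent monomial $y/(xT)$ has degree $0$, so $\eta-v(T)$ is an integer. It is greater than $-1$, and hence $\eta\geq v(T)$.

On the other hand, $v(M)\geq 66\eta$ for all $M\in\cM$, and the product of the last two monomials is $(t_{m-1}t_m)^{2L}$. Hence
\[
v(T)\geq 66\eta\Big(\sum_{j=1}^{m-2}\frac1{k_j}+\frac1L\Big)=\eta.
\]
So equality holds, which forces $v(M)=66\eta$ for every $M\in\cM$. By linear independence $v$ is a multiple of $a$, that is, $v=0$.

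Finally, the equation is a sum of polynomials in disjoint sets of variables, each of the form $\alpha^i$ or $\alpha^i+\alpha\beta^j$ with $i,j\geq2$. Thus the affine cone is smooth outside the vertex, and the hypersurface has cyclic quotient singularities. We conclude by Lemmas~\ref{lem.newton} and~\ref{lem.index}.
\end{proof}

To remove the crepant divisors, we replace $x$ by a product $xu$, where $u$ has weight $1$.

\begin{thm}\label{thm.ter}
Let $n\geq 5$ and $m=n-3$. Take $c=4092=62\cdot66$ in \S\,\ref{sub.syl} and set
\[
k_j=c_{j-2}+1\quad(2\leq j\leq m),\qquad q=k_2\cdots k_m=\frac{c_{n-4}}{4092},\qquad d=66q.
\]
Consider $\PP(1,5q-1,6q,22q,33q,\frac{61q+1}{62},\frac d{k_2},\dots,\frac d{k_m})$ with coordinates $u,x,y,z,w,t_1,\dots,t_m$. Then a general linear combination of
\[
w^2,\quad z^3,\quad y^{11},\quad (xu)^{12}y,\quad u^d,\quad xt_1^{62},\quad t_2^{k_2},\ \dots,\ t_m^{k_m}
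\]
defines a $\QQ$-factorial terminal Fano $n$-fold of Picard number $1$ with $\QQ$-Fano index $q$.
\end{thm}

\begin{proof}
As $q\equiv1\pmod{62}$, the weights are integers. The listed monomials and $B=uxyzw$ have degree $d$. By \eqref{eq.syl}, $\sum_{j\geq2}d/k_j=(q-1)/62$, so $\deg T=q$. A prime dividing the weights of all the $t_j$ would divide $q$, hence some $k_j$, although $k_j$ is coprime to $d/k_j$. So these weights have no common factor. Since $u$ has weight $1$, the ambient space is well-formed. The same two facts show that $v\in V$ belongs to $\ZZ^N$ as soon as $v(T)=0$ or $v(u)=0$.

Let $v\in V$ satisfy $\lambda(v)\leq1$; we show that $v\in\{0,e_1,\dots,e_N\}$. Apply Lemma~\ref{lem.dich} to the first four monomials. In case (1) we get $v(T)=0$. Then $v$ is integral and $v(t_m^{k_m})=0$, so $\sum v_i=\lambda(v)\leq1$, as desired.

In case (2) we have $v(T)\leq1$ and
\[
(v(xu),v(y),v(z),v(w))=(5\eta,6\eta,22\eta,33\eta),\qquad\text{where }\eta=v(B)/66\geq0.
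\]
Applying \eqref{eq.int} to $y/(xuT)$, we see that $\eta-v(T)$ is an integer, and it is at least $-1$. If it equals $-1$, then $\eta=0$ and $v(T)=1$. In this case $v(u)=0$, so $v$ is integral with $\sum v_i=1$, and we are done. Otherwise $\eta\geq v(T)$. The inequalities $v(M)\geq66\eta$ for the remaining monomials read
\[
v(u)\geq\frac\eta q,\qquad 62v(t_1)\geq61\eta+v(u),\qquad v(t_j)\geq\frac{66\eta}{k_j}\quad(j\geq2).
\]
They give $v(t_j)\geq\frac\eta q\deg t_j$ for all $j\geq1$, so $v(T)\geq\eta$. Hence they are all equalities, $v=\frac\eta qa$, and $v=0$.

By Bertini's theorem, the affine cone is smooth outside the common zero locus of the monomials, which is the union of the $x$-axis and the $t_1$-axis. Lemmas~\ref{lem.newton} and~\ref{lem.index} finish the proof.
\end{proof}

Table~\ref{tab} compares these indices with $W_n$.

\begin{table}[ht]
\caption{Indices in low dimensions (rounded for $n\geq 6$)}\label{tab}
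\renewcommand{\arraystretch}{1.15}
\begin{tabular}{llll}
\hline
$n$ & $W_n$ & Theorem~\ref{thm.can} & Theorem~\ref{thm.ter}\\
\hline
$4$ & $3486$ & $131$ & \\
$5$ & $6521466$ & $592481$ & $4093$\\
$6$ & $2.13\cdot10^{13}$ & $1.16\cdot10^{13}$ & $6.86\cdot10^{10}$\\
$7$ & $2.27\cdot10^{26}$ & $4.43\cdot10^{27}$ & $1.92\cdot10^{25}$\\
$8$ & $2.57\cdot10^{52}$ & $6.49\cdot10^{56}$ & $1.51\cdot10^{54}$\\
\hline
\end{tabular}
\end{table}

\section{Hypersurfaces with isolated singularities}\label{sec.isolated}

The varieties of \S\,\ref{sec.examples} have non-isolated singularities, because several weights are multiples of $q$. The following variant avoids this, provided that certain integers are pairwise coprime.

\begin{prop}\label{prop.iso}
Let $m\geq2$, let $k_1,\dots,k_{m-1}\geq2$ and $b,b_1,\dots,b_m\geq1$ be integers, and put
\[
q=b_1+\dots+b_m,\qquad d=66q+12b.
\]
Assume that
\begin{enumerate}
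\item $k_jb_j+b_{j+1}=d$ for $1\leq j<m$, and $b_m\in\{1,2\}$;
\item $b^2\leq2d$;
\item the following $m+4$ integers are pairwise coprime:
\begin{equation}\label{eq.list}
d/6,\quad 5q,\quad 6q+b,\quad b,\quad b_1,\ \dots,\ b_m.
\end{equation}
\end{enumerate}
Then there is a $\QQ$-factorial Fano variety $X$ of dimension $m+3$ and Picard number $1$, with isolated canonical singularities, such that $\qQ(X)=q$.
\end{prop}

\begin{proof}
By (3), the space $\PP(b,5q,6q+b,\frac d3,\frac d2,b_1,\dots,b_m)$ is well-formed. Call its coordinates $u,x,y,z,w,t_1,\dots,t_m$. As $\gcd(b,b_m)=1$, we can write $d=fb+gb_m$ with integers $f$ and $0\leq g<b$. Then $fb>d-2b>\frac56d$, so $f>0$ and, by (2),
\begin{equation}\label{eq.gf}
\frac gf<\frac{b^2}{fb}<\frac{12}5.
\end{equation}
Let $X$ be defined by a general linear combination of the degree $d$ monomials
\[
w^2,\quad z^3,\quad y^{11}u,\quad x^{12}yu^{11},\quad t_j^{k_j}t_{j+1}\ \ (1\leq j<m),\quad t_m^{d/b_m},\quad u^ft_m^g.
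\]
Here $B=uxyzw$ has degree $d$ and $T$ has degree $q$.

\medskip
\noindent\textbf{Step 1.} We check the hypothesis of Lemma~\ref{lem.newton}.

Let $v\in V$ satisfy $\lambda(v)<1$. Lemma~\ref{lem.dich} applies to the first four monomials, and we are in its case (2). So $v(T)<1$ and $v(y^{11}u)=v(x^{12}yu^{11})=v(B)$. With $\eta=v(x)/5\geq0$, this means that
\[
v(y)=6\eta+v(u),\qquad v(B)=66\eta+12v(u).
\]
Applying \eqref{eq.int} to $y/(xuT)$ gives $\eta\geq v(T)$ as before. Put $v'=v-\frac{v(B)}da$. Then $v'$ is non-negative on all the listed monomials, it vanishes on the first four, and
\begin{equation}\label{eq.neg}
v'(T^{66}u^{12})=66(v(T)-\eta)\leq0.
\end{equation}
Define $\gamma_0=0$ and $\gamma_j=(1-\gamma_{j-1})/k_j\in(0,\frac12]$ for $1\leq j<m$. Comparing exponents, we get
\[
v'(T^{66}u^{12})=66\sum_{j=1}^{m-1}\gamma_jv'(t_j^{k_j}t_{j+1})+\frac{12}fv'(u^ft_m^g)+\Big(66(1-\gamma_{m-1})-\frac{12g}f\Big)v'(t_m).
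\]
The last coefficient exceeds $33-\frac{144}5>0$ by \eqref{eq.gf}. So every term on the right is non-negative, and by \eqref{eq.neg} every term is zero. It follows successively that $v'$ vanishes on $t_m,\dots,t_1,u,y,x,z,w$. Thus $v$ is a multiple of $a$, and $v=0$.

\medskip
\noindent\textbf{Step 2.} The singular locus of the affine cone has dimension at most $1$.

This locus is $\mathbb G_m$-invariant, so its dimension is its local dimension at the origin, which is upper semicontinuous in the coefficients. It is therefore enough to consider the polynomial
\[
w^2+z^3+(y^{11}u+x^{12}yu^{11})+G,\qquad G=\sum_{j<m}t_j^{k_j}t_{j+1}+t_m^{d/b_m}.
\]
Suppose that $G$ has a non-zero critical point, and let $j$ be minimal with $t_j\neq0$. From $\partial G/\partial t_j=0$ we get $j<m$ and $t_{j+1}=0$. Then $\partial G/\partial t_{j+1}=t_j^{k_j}\neq0$, a contradiction. The critical points of $y^{11}u+x^{12}yu^{11}$ are given by
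\[
xyu=0,\qquad 11y^{10}u+x^{12}u^{11}=0,\qquad y^{11}+11x^{12}yu^{10}=0,
\]
that is, by $y=xu=0$. So the singular locus is the union of the $x$-axis and the $u$-axis.

\medskip
\noindent\textbf{Step 3.} Only finitely many orbits in the punctured cone have non-trivial stabilizer.

Such an orbit lies in the subspace $\Lambda_p$ spanned by the coordinates of weight divisible by $p$, for some prime $p$. If $p\mid\frac d6$, then by (3) these coordinates are $z$ and $w$. If $p\nmid\frac d6$, they comprise at most one of $z,w$ and at most one other coordinate. So either $\dim\Lambda_p\leq1$, or $\Lambda_p$ is a plane containing the $z$-axis or the $w$-axis. The cone contains no such plane, since $z^3$ and $w^2$ occur in its equation. This proves Step~3.

\medskip
By Steps 2 and 3, $X$ is smooth outside a finite set. The other assertions follow from Steps 1 and 2 together with Lemmas~\ref{lem.newton} and~\ref{lem.index}.
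\end{proof}

\section{Choosing coprime weights}\label{sec.weights}

It remains to find data for Proposition~\ref{prop.iso} with $q$ large. We first fix the exponents $k_j$ and then vary $b$.

\subsection{A sieve lemma}

We need only a crude form of Brun's pure sieve.

\begin{lem}\label{lem.sieve}
Let $\nu\geq1$ and $r\geq7$ be integers. Suppose that fewer than $2^r$ residue classes with prime moduli are given, at most $\min\{\nu,p-1\}$ of them for each modulus $p$. Then among any $2^{5\nu r^2}$ consecutive integers there is one lying in none of the classes.
\end{lem}

\begin{proof}
Let $\nu_p$ be the number of classes modulo $p$, and let $\sigma_i$ be the $i$-th elementary symmetric function of the numbers $\nu_p/p$. Then $\sigma_1\leq\nu\sum_{i=2}^{2^r}\frac1i<0.7\nu r$. Using $\prod_{p\leq2\nu}p\leq4^{2\nu}$, and $1-\xi\geq4^{-\xi}$ for $0\leq\xi\leq\frac12$, we get
\[
\prod_p\Big(1-\frac{\nu_p}p\Big)\geq4^{-2\nu-\sigma_1}\geq2^{-2\nu r}.
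\]
Put $l=4\nu r$. Then $\sigma_l\leq\sigma_1^l/l!\leq(\mathrm e\sigma_1/l)^l\leq2^{-4\nu r}$. As $l$ is even, Bonferroni's inequalities give
\[
\sum_{i=0}^{l-1}(-1)^i\sigma_i\geq\prod_p\Big(1-\frac{\nu_p}p\Big)-\sigma_l\geq2^{-2\nu r-1}.
\]
Now take $H=2^{5\nu r^2}$ consecutive integers. Different classes with the same modulus are disjoint. An intersection of classes with distinct moduli $p_1,\dots,p_i$ contains $H/(p_1\cdots p_i)$ of our integers, up to an error of at most $1$. There are at most $2^{r(l-1)}$ sets of fewer than $l$ classes. By Bonferroni's inequalities again, the number of integers avoiding all classes is at least $2^{-2\nu r-1}H-2^{r(l-1)}>0$.
\end{proof}

\subsection{The exponents}

To integers $k_1,k_2,\ldots\geq2$ we attach the sequences
\[
P_j=k_1\cdots k_j,\qquad \delta_{j+1}=P_j-\delta_j,\qquad \eps_j=k_j\eps_{j-1}-66\delta_j,
\]
starting from $P_0=\delta_1=\eps_0=1$. Thus $\delta_j=P_{j-1}-P_{j-2}+\dots\pm P_0$ and $\frac12P_{j-1}\leq\delta_j\leq P_{j-1}$. Suppose that elements $d,b_1,\dots,b_m$ of a commutative ring satisfy
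\begin{equation}\label{eq.chain}
k_jb_j+b_{j+1}=d\qquad(1\leq j<m).
\end{equation}
Then
\begin{equation}\label{eq.key}
\eps_{j-1}d=66\delta_jb_j+P_{j-1}\big(d-66(b_1+\dots+b_j)\big)\qquad(1\leq j\leq m).
\end{equation}
This is trivial for $j=1$. To pass from $j$ to $j+1$, multiply by $k_j$ and use \eqref{eq.chain}.

We define $k_1,\dots,k_{15}$ by requiring
\begin{equation}\label{eq.start}
\eps_4=37,\qquad \eps_j=1\quad(j\leq15,\ j\neq4),
\end{equation}
that is, by $k_j=(66\delta_j+\eps_j)/\eps_{j-1}$. Then $k_1=67$, $k_2=4357$, $k_3=19262299=7\cdot2751757$, and the recursions give
\begin{equation}\label{eq.res}
\begin{aligned}
(k_1,\dots,k_4)&\equiv(30,28,25,30), & (\delta_1,\dots,\delta_5)&\equiv(1,29,34,24,14) &&\pmod{37},\\
(k_1,\dots,k_4)&\equiv(2,2,4,0), & (\delta_1,\dots,\delta_5)&\equiv(1,1,3,3,2) &&\pmod{5}.
\end{aligned}
\end{equation}
As $66\cdot14+1=25\cdot37$, the number $k_5$ is an integer. Also $37\nmid P_4$. The purpose of the choice $\eps_4=37$ is to make $k_4$ divisible by $5$, a prime which always divides the weight $5q$.

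\begin{lem}\label{lem.exp}
Let $m\geq17$. There are integers $k_{16},\dots,k_{m-1}\geq2$ with the following properties.
\begin{enumerate}
\item For $16\leq j\leq m-1$, we have $\eps_j>0$ and $\eps_j\equiv1\pmod{660}$, except that $\eps_{m-1}\equiv166\pmod{660}$ if $m$ is even.
\item For $j\leq m-1$, no odd prime divides both $\eps_j$ and $P_j$.
\item For $16\leq j\leq m-1$, a prime $p$ with $13\leq p\leq j+4$ and $p\nmid P_{j-1}$ does not divide $k_j\delta_{j+1}$.
\item We have
\[
\log_2(2^7P_{m-1})\leq7\cdot2^{m-1},\quad \log_2\eps_{m-1}\leq10m^3,\quad \log_2\frac{66P_{m-1}}{\eps_{m-1}}\geq2.8\cdot2^m.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Put $R_j=66P_j/\eps_j$. Put $H_j=1$ for $6\leq j\leq15$, and $H_j=2^{10(j+4)^2+10}$ for $j\geq16$. We choose the $k_j$ inductively so that (1)--(3) hold together with
\begin{equation}\label{eq.H}
0<\eps_j\leq H_j\eps_{j-1}\qquad(j\geq6).
\end{equation}
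For $j\leq15$, (2) and \eqref{eq.H} follow from \eqref{eq.start} and \eqref{eq.res}.

We first derive two estimates which are valid as long as \eqref{eq.H} holds. We have $k_j\leq66P_{j-1}+37$ for $j\leq15$ and $k_j\leq66P_{j-1}+H_j$ for $j\geq16$. By induction, $k_j\leq2^{7\cdot2^{j-1}}$ and
\begin{equation}\label{eq.up}
2^7P_j\leq2^{7\cdot2^j}.
\end{equation}
In the other direction, $R_3=19266654\cdot19262299$ and $k_4=R_3-66\delta_3+37$ both exceed $2^{48}$. Also $37k_5>66\delta_5\geq R_3(k_4-1)$, so $k_5>2^{90}$ and $R_5=R_3k_4k_5>2^{186}$. For $j\geq6$ we have $k_j>66\delta_j/\eps_{j-1}\geq R_{j-1}/2$, and hence $R_j\geq R_{j-1}^2/(2H_j)$. Therefore
\begin{equation}\label{eq.low}
\frac{\log_2R_j}{2^j}\geq\frac{186}{32}-\sum_{i\geq6}\frac1{2^i}-\sum_{i\geq16}\frac{10(i+4)^2+10}{2^i}=\frac{185}{32}-\frac{8880}{2^{16}}>5.6
\end{equation}
for $j\geq5$. In particular, the condition $k_j\geq2$ is automatic.

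Now let $j\geq16$, and suppose that $k_1,\dots,k_{j-1}$ have been chosen. Since $\eps_{j-1}$ is coprime to $660$, the congruence in (1) prescribes the class of $k_j$ modulo $660$. Let $k^*$ be the least member of this class giving $\eps_j>0$. We look for $k_j=k^*+660h$ with $0\leq h<2^{10(j+4)^2}$. Then (1) and \eqref{eq.H} hold, and so does (2) for the primes $3,5,11$. For primes $p\nmid660$ we impose the following conditions.
\begin{itemize}
\item If $p\mid P_{j-1}$, we require $p\nmid\eps_j$. As $p\nmid\eps_{j-1}$, this excludes one class of $h$ modulo $p$.
\item If $p\nmid P_{j-1}$, and either $p\mid\delta_j$ or $p\leq j+4$, we require $p\nmid k_j(k_jP_{j-1}-\delta_j)$. This excludes at most two classes.
\end{itemize}
These conditions imply (3). They also imply (2), because a prime $p\nmid66$ dividing both $k_j$ and $\eps_j$ must divide $\delta_j$. By \eqref{eq.up}, at most $3\log_2P_{j-1}+2(j+4)<2^{j+4}$ classes are excluded. So Lemma~\ref{lem.sieve}, with $\nu=2$ and $r=j+4$, provides $h$.

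Finally, (4) follows from \eqref{eq.up}, \eqref{eq.H}, and \eqref{eq.low}.
\end{proof}

\subsection{The weights}

\begin{thm}\label{thm.weights}
For every $m\geq17$ there are integers satisfying the assumptions of Proposition~\ref{prop.iso} such that $\log_2q>5.6\cdot2^m-12$.
\end{thm}

\begin{proof}
Take the exponents from Lemma~\ref{lem.exp}, and write $P=P_{m-1}$, $\eps=\eps_{m-1}$, and $R=66P/\eps$. Let $\beta=1$ if $m$ is odd and $\beta=2$ if $m$ is even.

From $k_j\eps_{j-1}\equiv\eps_j\pmod2$ we see that all $k_j$ are odd, except that $k_{m-1}$ is even when $m$ is even. Hence $\delta_j\equiv j\pmod2$ for $j<m$, and $\delta_m$ is odd. By Lemma~\ref{lem.exp}(1) and (2), $\eps/\beta$ and $12P/\beta$ are coprime integers. So the integer solutions of
\begin{equation}\label{eq.db}
\eps d=66\delta_m\beta+12Pb
\end{equation}
form a progression
\[
(d,b)=(d^*,b^*)+h\cdot(12P/\beta,\ \eps/\beta),\qquad h\in\ZZ.
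\]
Dividing \eqref{eq.db} by $\beta$ shows that $d\equiv6\pmod{12}$. For each $h$, put $b_m=\beta$, define $b_{m-1},\dots,b_1\in\QQ$ by \eqref{eq.chain}, and put $q=\sum b_j$. Comparing \eqref{eq.db} with \eqref{eq.key} for $j=m$ gives $d=66q+12b$.

\begin{claim}\label{claim.int}
The numbers $b_1,\dots,b_{m-1}$ are odd integers.
\end{claim}

\begin{proof}
We use descending induction on $j$. If $b_{j+1},\dots,b_m$ are integers, then so are
\[
k_jb_j=d-b_{j+1}\quad\text{and}\quad 66\delta_jb_j=\eps_{j-1}d-P_{j-1}\big(12b+66(b_{j+1}+\dots+b_m)\big).
\]
The number $\gcd(k_j,66\delta_j)$ divides both $\eps_j$ and $P_j$. So it is $1$, unless $m$ is even and $j=m-1$, in which case it is $2$. In the former case $b_j$ is an integer, and it is odd because $d-b_{j+1}$ is odd. In the latter case $2b_j$ is an integer, and the second formula gives $33\delta_j\cdot2b_j\equiv2\pmod4$. As $\delta_j$ is odd, $b_j$ is again an odd integer.
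\end{proof}

Thus the entries of \eqref{eq.list} are affine functions of $h$ with integer coefficients. For a field $\Bbbk$ of characteristic other than $2,3$, let $S_\Bbbk$ be the space of solutions of \eqref{eq.chain} over $\Bbbk$. It is a plane with coordinates $(d,b_1)$. We regard the entries of \eqref{eq.list} as linear forms on it, through
\[
q=\sum_j b_j,\qquad b=\frac{d-66q}{12},\qquad 6q+b=\frac{d+6q}{12}.
\]
The coefficient of $b_1$ is $(-1)^{j-1}P_{j-1}$ in $b_j$, and it is $(-1)^{j-1}\delta_j$ in $b_1+\dots+b_j$.

\begin{claim}\label{claim.local}
For every prime $p$ there is an $h$ such that $p$ divides at most one entry of \eqref{eq.list}.
\end{claim}

\begin{proof}
For $p\in\{2,3\}$, choose $h$ with $p\nmid b$. If $p=2$, then $d/6=11q+2b$ is odd, so $q$ is odd, and only $b_m$ can be even. If $p=3$, then $p\mid d$ and $p\nmid b_m$, so $p\nmid b_j$ for all $j$ by \eqref{eq.chain}. Moreover $p\nmid6q+b$, and $p$ does not divide both $5q$ and $11q+2b$.

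Let $p\geq5$. Our progression is non-constant modulo $p$, so it maps onto the affine line $(b_m=\beta)$ in $S_{\FF_p}$. By scaling, it suffices to find a point of $S_{\FF_p}$ with $b_m\neq0$ at which at most one of the forms vanishes. Note that by \eqref{eq.key} and Lemma~\ref{lem.exp}(2),
\begin{equation}\label{eq.down}
66\delta_jb_j=\eps_{j-1}d\ \text{ on }S_{\FF_p}\text{ and }p\nmid\eps_{j-1},\quad\text{whenever }p\mid P_{j-1}.
\end{equation}

\smallskip
\emph{Case 1: $p=5$.} Take $(d,b_1)=(1,1)$. By \eqref{eq.res}, $(b_1,\dots,b_5)=(1,4,3,4,1)$. For $j\geq6$ we have $\eps_{j-1}=1$ and $\delta_j=-\delta_{j-1}$ in $\FF_5$, so \eqref{eq.down} gives $(b_6,b_7,\dots)=(2,3,2,3,\dots)$. Hence $q\in\{0,3\}$. Then $b=(1-q)/2$ and $6q+b=(1+q)/2$ are non-zero, and only $5q$ vanishes.

\smallskip
\emph{Case 2: $p=11$ or $p>m+3$.} No $b_j$ is the zero form: either its coefficient $\pm P_{j-1}$ is non-zero, or \eqref{eq.down} applies. At most one of $5q$, $6q+b$, $b$ is the zero form, because $d$ lies in the span of any two of them. A non-zero form vanishes at no more than one point of the line $(b_m=\beta)$, and $b_m$ vanishes at none. So it suffices that \eqref{eq.list} contains fewer than $p$ distinct forms other than $b_m$. This is clear if $p>m+3$. If $p=11$, then $k_j=\eps_j/\eps_{j-1}=1$ in $\FF_{11}$ for $j\neq4,5$. Thus each $b_j$ equals one of $b_1,b_2,b_5,b_{m-1},b_m$, and there are at most $8$ such forms.

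\smallskip
\emph{Case 3: $p\neq5,11$ and $p\mid P$.} Let $i$ be minimal with $p\mid k_i$. If $p=7$, then $i\leq3$. If $p\geq13$, then $i\leq15$ or $i<p-4$ by Lemma~\ref{lem.exp}(3). In all cases $i+3<2p$. Consider the line $(d=1)$. By \eqref{eq.down}, the forms $d/6,b_{i+1},\dots,b_m$ have no zero on it. The slopes of $b_1,\dots,b_i$ on this line are non-zero. So is the slope $\pm\delta_i$ of $q$, because $66\delta_i=-\eps_i\neq0$ in $\FF_p$. Hence each of the $i+3$ forms $5q,6q+b,b,b_1,\dots,b_i$ has exactly one zero on the line. At some point of the line at most one of them vanishes.

\smallskip
\emph{Case 4: $13\leq p\leq m+3$ and $p\nmid P$.} Here $p\nmid\delta_m$ by Lemma~\ref{lem.exp}(3). At $(d,b_1)=(0,1)$ we have $b_j=\pm P_{j-1}\neq0$ and $q=\pm\delta_m\neq0$, so only $d/6$ vanishes.

\smallskip
As $7\mid P$, these cases cover all primes $p\geq5$.
\end{proof}

\begin{claim}\label{claim.indep}
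Any two entries of \eqref{eq.list} other than $b_m$ are linearly independent forms on $S_\QQ$.
\end{claim}

\begin{proof}
As $\delta_m\neq0$, the forms $d$ and $q$ are independent, which settles the pairs among the first four entries. Let $j<m$. The kernel of $b_j$ is spanned by a point with $d=1$. At this point $b_{j+1}=1$, and \eqref{eq.chain} gives $|b_i|\geq1$ for all $i>j$. By \eqref{eq.key},
\[
|12b|=\frac{|\eps-66\delta_mb_m|}P\geq33-\frac{66}R>12.
\]
But for $d=1$, the vanishing of $5q$, $6q+b$, or $b$ means that $12b$ equals $1$, $12$, or $0$ respectively. So none of $d/6,5q,6q+b,b,b_{j+1},\dots,b_m$ vanishes at this point.
\end{proof}

Now restrict $h$ to the interval $I$ on which $R/6\leq b\leq R/3$. For $m\geq17$ we have $2.8\cdot2^m>50m^3+4$. So by Lemma~\ref{lem.exp}(4), $I$ contains at least $2^{40m^3}$ integers. For $h\in I$, equation \eqref{eq.db} gives
\[
\tfrac2{11}Rb<d\leq66P+264P^2\leq2^{7\cdot2^m}.
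\]
In particular $b^2\leq2d$. By \eqref{eq.chain} we have $0<b_j<d$ for all $j$, so all entries of \eqref{eq.list} lie between $0$ and $d$. Furthermore,
\[
q=\frac{d-12b}{66}>\frac{(\frac2{11}R-12)b}{66}\geq\frac{R^2}{36\cdot66},
\]
whence $\log_2q>5.6\cdot2^m-12$. It remains to find $h\in I$ for which the entries of \eqref{eq.list} are pairwise coprime.

Call a class of $h$ modulo $p$ \emph{bad} if $p$ divides two entries. By Claim~\ref{claim.local}, there are at most $p-1$ bad classes modulo $p$, and no two entries vanish identically modulo $p$. Thus each pair of entries accounts for at most one bad class modulo $p$. Also, each bad class is the unique zero of some entry, so there are at most $m+4\leq2m$ of them modulo $p$.

Pairs involving $b_m$ matter only for $p=2$. For any other pair $F,G$, a prime dividing $F(h)$ and $G(h)$ divides
\[
\Delta=F(h)G(h+1)-F(h+1)G(h).
\]
This integer is independent of $h$, and it is non-zero by Claim~\ref{claim.indep}. Evaluating it with $h,h+1\in I$ shows that $|\Delta|\leq2^{14\cdot2^m}$, so it has at most $14\cdot2^m$ prime factors. The total number of bad classes is therefore at most
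\[
1+\binom{m+3}2\cdot14\cdot2^m<2^{2m}.
\]
Lemma~\ref{lem.sieve}, with $\nu=r=2m$, yields an $h\in I$ lying in no bad class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
(1) Take $X$ from Theorem~\ref{thm.can}. For $n=7$ we have
\[
L=382535176510542>35\cdot10650056950807=35s_7.
\]
Since $c_{i+1}>c_i^2$ and $s_{n+1}<s_n^2$, the inequality $L>35s_n$ persists for all $n\geq7$. Hence $\qQ(X)\geq L^2/66>2s_n^2>W_n$. Moreover $\qQ(X)\geq66^{2^{n-3}-1}$. As $\log66/\log43>1.1$, \eqref{eq.W} gives $\qQ(X)>W_n^{1.1}$ for large $n$.

(2) Take $X$ from Theorem~\ref{thm.ter}, so that $\qQ(X)\geq4092^{2^{n-4}-1}$. For $n\geq8$, \eqref{eq.W} gives
\[
\frac{\qQ(X)}{W_n}>\frac1{8184}\Big(\frac{4092}{1807}\Big)^{2^{n-4}}>\frac{2^{16}}{8184}>1.
\]
As $\log4092/\log1807>1.1$, we also get $\qQ(X)>W_n^{1.1}$ for large $n$.

(3) Put $m=n-3\geq17$, and apply Proposition~\ref{prop.iso} to the integers of Theorem~\ref{thm.weights}. By \eqref{eq.W}, $\log_2W_n<5.43\cdot2^m+1$. Therefore
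\[
\log_2\qQ(X)>5.6\cdot2^m-12>1.03\log_2W_n.\qedhere
\]
\end{proof}

\begin{thebibliography}{SGA2}

\bibitem[ETW22]{ETW}
L.~Esser, B.~Totaro, and C.~Wang, \emph{Calabi--Yau varieties of large index}, arXiv:2209.04597.

\bibitem[Fos73]{Fos}
R.~M.~Fossum, \emph{The divisor class group of a Krull domain}, Ergeb. Math. Grenzgeb., vol.~74, Springer, 1973.

\bibitem[JL25a]{JL1}
C.~Jiang and H.~Liu, \emph{An effective upper bound for Fano indices of canonical Fano threefolds, I}, arXiv:2505.19541.

\bibitem[JL25b]{JL2}
C.~Jiang and H.~Liu, \emph{A canonical Fano threefold has Fano index $\leq66$}, arXiv:2508.16364.

\bibitem[Kas10]{Kas}
A.~M.~Kasprzyk, \emph{Canonical toric Fano threefolds}, Canad. J. Math. \textbf{62} (2010), 1293--1309.

\bibitem[K+92]{FA}
J.~Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque \textbf{211} (1992).

\bibitem[KM98]{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math., vol.~134, Cambridge University Press, 1998.

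\bibitem[Liu26]{Liu}
H.~Liu, \emph{On Fano indices of weighted projective spaces}, arXiv:2608.03434.

\bibitem[Pro10]{Pro}
Yu.~Prokhorov, \emph{$\QQ$-Fano threefolds of large Fano index, I}, Doc. Math. \textbf{15} (2010), 843--872.

\bibitem[Rei87]{Reid}
M.~Reid, \emph{Young person's guide to canonical singularities}, Algebraic geometry, Bowdoin, 1985, Proc. Sympos. Pure Math., vol.~46, Part~1, Amer. Math. Soc., 1987, 345--414.

\bibitem[SGA2]{SGA2}
A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[Suz04]{Suz}
K.~Suzuki, \emph{On Fano indices of $\QQ$-Fano $3$-folds}, Manuscripta Math. \textbf{114} (2004), 229--246.

\bibitem[Wan23]{Wang}
C.~Wang, \emph{Fano varieties with conjecturally largest Fano index}, Internat. J. Math.; arXiv:2308.06563.

\end{thebibliography}

\end{document}
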